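\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Purely absolutely continuous spectrum and ballistic transport for random Dirac operators\\ with time reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BM}{{\mathbb B}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\GM}{{\mathbb G}}
\newcommand{\VM}{{\mathbb V}}
\newcommand{\WM}{{\mathbb W}}
\newcommand{\XM}{{\mathbb X}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Rr}{{\cal R}}
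\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\SO}{{\rm SO}}

\begin{document}

\maketitle

\begin{abstract}
We study quasi-one-dimensional random Dirac operators with time reversal symmetry whose transfer matrices generate, at one energy, a Zariski dense subgroup of SO$^*(2L)$. The disorder may be singular, for instance of Bernoulli type. For odd $L$ the spectrum is shown to be purely absolutely continuous, as expected by Sadel and Schulz-Baldes. Away from a discrete set of energies a limiting absorption principle holds and the spectral densities are smooth. Every state moves ballistically, at a speed determined by the density of states. For even $L$ there is exponential dynamical localization. The proof replaces spectral averaging by a dimension count for antisymmetric reflection matrices.
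\end{abstract}

\section{Introduction}

The subject of this paper is the random Dirac operator
\begin{equation}
\label{eq-Dirac}
H\;=\;\Jj\,\partial\;+\;\Ww\;+\;\sum_{j\in\ZZ}\Vv_j\,\delta_j\;,
\qquad
\Jj\;=\;\begin{pmatrix}0&-\one\\ \one&0\end{pmatrix},
\end{equation}
on $L^2(\RR,\CC^{2L})$ which was studied by Sadel and Schulz-Baldes \cite{SS}. The peak at $j$ stands for the jump condition $\psi(j+)=e^{\Jj\Vv_j}\psi(j-)$. The matrices $\Ww(x)$ and $\Vv_j$ are hermitian and time reversal invariant:
\begin{equation}
\label{eq-TRS}
\Jj^*\overline{\Ww(x)}\Jj\;=\;\Ww(x)\;,\qquad \Jj^*\overline{\Vv_j}\Jj\;=\;\Vv_j\;.
\end{equation}
The data $\omega_j=(\Ww(j-1+\cdot\,)|_{[0,1]},\Vv_j)$ of the cells $(j-1,j]$ are independent and identically distributed, and their law has bounded support in $L^1([0,1],{\rm Her}(2L,\CC))\times{\rm Her}(2L,\CC)$. Up to a global translation, this includes the random model of \cite{SS}. At a real energy $E$ the transfer matrix across a cell belongs to the group
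$$
\SO^*(2L)\;=\;\{\Tt\;|\;\Tt^*\Jj\Tt=\Jj\,,\;\Tt^t\Tt=\one\}\;.
$$
Let $\Gamma_E$ be the semigroup generated by these transfer matrices as the cell data run through the support of their law. We say that the {\it Coupling Hypothesis holds at} $E$ if $\Gamma_E$ is Zariski dense in $\SO^*(2L)$.

For $L=1$ the potentials are scalar and can be gauged away, so we assume $L\geq 2$. Let $X$ be the position operator, $\chi_x$ the indicator function of $[x,x+1]$ for $x\in\ZZ$, and $P_B$ the spectral projection of $H$ on a Borel set $B$. The density of states is the measure $B\mapsto\EE\,\Tr(\chi_0P_B\chi_0)$. We prove the following.

\begin{theo}
\label{theo-main}
Suppose that the Coupling Hypothesis holds at one real energy. Then it holds outside a set $\Ee\subset\RR$ without accumulation points. Let $I\subset\RR\setminus\Ee$ be any compact interval; the constants $C,c,\alpha>0$ below depend on it.

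\vspace{.1cm}

\noindent {\rm (i)} For even $L$, almost surely $H$ has pure point spectrum with exponentially decaying eigenfunctions. With the supremum running over Borel functions,
\begin{equation}
\label{eq-dynloc}
\EE\;\sup_{|g|\leq 1}\|\chi_x\,g(H)P_I\,\chi_y\|\;\leq\;C\,e^{-c|x-y|}\;,\qquad x,y\in\ZZ\;.
\end{equation}

\noindent {\rm (ii)} For odd $L$, almost surely the spectrum of $H$ is purely absolutely continuous, with multiplicity $2$ on all of $\RR$, and the spectral measure of every compactly supported vector has a density which is $C^\infty$ on $\RR\setminus\Ee$. Moreover,
\begin{equation}
\label{eq-LAP}
\EE\;\sup_{z\in I+\imath(0,1]}\|\chi_x\,(H-z)^{-1}\chi_y\|^\alpha\;\leq\;C\;,\qquad x,y\in\ZZ\;.
\end{equation}

\noindent {\rm (iii)} For odd $L$, the density of states has a density $\rho\geq\frac1\pi$, and $\rho\in L^{1+\alpha}(I)$. Almost surely there is a self-adjoint operator $V$ commuting with $H$ such that, for all bounded continuous functions $g$,
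\begin{equation}
\label{eq-velocity}
\mbox{\rm s-}\!\lim_{t\to\infty}\;e^{\imath tH}\,g(X/t)\,e^{-\imath tH}\;=\;g(V)\;,
\qquad |V|\;=\;\frac{1}{\pi\rho(H)}\;.
\end{equation}
In particular, the asymptotic velocity $V$ has trivial kernel.
\end{theo}

The main theorem of \cite{SS} assumes the Coupling Hypothesis at all energies, that is $\Ee=\emptyset$. It gives singular spectrum for even $L$ and an absolutely continuous component of multiplicity $2$ for odd $L$. Purity of the latter is obtained, by spectral averaging, only if $\Jj\Vv_j$ has an absolutely continuous law on the whole Lie algebra so$^*(2L)$. The authors expected that this assumption is superfluous and that the spectrum is pure point for even $L$. Theorem~\ref{theo-main} confirms both expectations. It applies, for example, if $\Ww=0$ and $e^{\Jj\Vv_j}$ takes just two values which generate a Zariski dense group, and also to models without any peaks. To our knowledge, the smoothness, the bound \eqref{eq-LAP} and the limit \eqref{eq-velocity} are new even for absolutely continuous laws. Some coupling is necessary in (ii): by (i), the direct sum of a model with $L=2$ and one with $L=1$ has embedded eigenvalues.

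\vspace{.1cm}

Let us compare with later work. Boumaza and Zalczer \cite{BZ} proved localization criteria for quasi-one-dimensional Dirac operators by multiscale analysis. One of them requires contraction in all exterior powers, which Kramers' degeneracy forbids here. The other concerns a group of real matrices, for which they obtain the presence of absolutely continuous spectrum if the channel number is odd. Thus part (i) is not covered by these criteria, but we claim little novelty for its proof. It adapts the single-scale argument of Macera and Sodin \cite{MS}, which builds on \cite{JZ}. The main contribution is in parts (ii) and (iii). For edge Hamiltonians of topological insulators, index theory yields an absolutely continuous component \cite{BW,BC,BY}, but does not exclude singular spectrum. We do not treat such half-plane models. Asymptotic velocities are known to exist for periodic and certain quasi-periodic operators \cite{AK,GeK}, and the expression for $|V|$ is the familiar group velocity of the periodic case.

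\vspace{.1cm}

Next let us describe the proof for odd $L$. Reflection matrices are antisymmetric and hence have a kernel. This is the perfectly conducting channel of the physics literature \cite{AS,Bar}. At a fixed energy, a sample of length of order $n$ reflects the other channels up to exponentially small errors. The difficulty is that this may fail on $O(n)$ exponentially short random intervals of resonant energies. On each of them the reflection matrix is close to a rational curve of {\it bounded} degree. We attach a shorter, independent sample. Trapping a wave between the two is a condition of codimension at least $3$ on the second reflection matrix. Along the whole curve it therefore confines this matrix to a proper subvariety of bounded degree, and random matrix products avoid such subvarieties. Hence the estimates hold for all $E\in I$ at once (Section~\ref{sec-elim}), in contrast with the exceptional energies of SL$(2,\RR)$ cocycles \cite{GoK}. Eliminating the energy by semialgebraic geometry is an idea known from quasi-periodic localization \cite{BG}.

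\section{Scattering matrices}
\label{sec-scatt}

This section and the next are deterministic, and their bounds are uniform in the configuration $\omega=(\omega_j)_{j\in\ZZ}$. The letters $C,c$ denote positive constants whose values may change, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

The operator $H$ is self-adjoint on its maximal domain subject to the jump conditions (see \cite[Section~2]{SS}). Multiplication by smooth cutoffs shows that the compactly supported elements of the domain form a core. By a {\it solution} at $z\in\CC$ we mean a right-continuous solution of $H\psi=z\psi$, not necessarily square integrable. The transfer matrices are defined by $\psi(x)=\Tt^z(x,y)\psi(y)$. They are entire in $z$, and Gronwall's inequality gives, for $z$ in a bounded set,
\begin{equation}
\label{eq-Gronwall}
\|\Tt^z(x,y)\|\;\leq\;e^{C(1+|x-y|)}\;.
\end{equation}

From now on everything is conjugated by the unitary $\frac1{\sqrt2}\left(\begin{smallmatrix}\one&\one\\ \imath\one&-\imath\one\end{smallmatrix}\right)$. Then $\Jj$ becomes $-\imath\Sigma$ and $\SO^*(2L)$ becomes
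$$
\GM=\{\Tt\,|\,\Tt^*\Sigma\Tt=\Sigma,\;\Tt^t\Ss\Tt=\Ss\}\;,\qquad
\Sigma=\begin{pmatrix}\one&0\\0&-\one\end{pmatrix},\quad
\Ss=\begin{pmatrix}0&\one\\ \one&0\end{pmatrix}.
$$
This group is connected, is closed under adjoints, and contains $\diag(u^*,u^t)$ for all $u\in{\rm U}(L)$. Time reversal is the antiunitary map $\Theta v=\Sigma\Ss\overline v$. It commutes with $H$ and with $\GM$, and anticommutes with $\Sigma$. If $\phi$ and $\psi$ are solutions at $\zeta$ and $z$, then hermiticity and \eqref{eq-TRS} give respectively
\begin{equation}
\label{eq-Wronski}
\partial(\phi^*\Sigma\psi)\;=\;\imath(z-\overline\zeta)\,\phi^*\psi\;,\qquad
\partial(\phi^t\Ss\psi)\;=\;0\;\;\mbox{ if }\zeta=z\;,
\end{equation}
and neither product jumps at the integers. Write $\psi=\binom{\psi_+}{\psi_-}$ with $\psi_\pm\in\CC^L$. For real $a\leq b$, the first identity implies
\begin{equation}
\label{eq-flux}
|\psi_-(a)|^2+|\psi_+(b)|^2+2\,\Im m(z)\int_a^b|\psi|^2\;=\;|\psi_+(a)|^2+|\psi_-(b)|^2\;.
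\end{equation}
For $\Im m(z)\geq0$ the solutions are therefore parametrized by their incoming data $\psi_+(a)$, $\psi_-(b)$. The scattering matrix of the sample $(a,b]$ is defined by
\begin{equation}
\label{eq-S}
\begin{pmatrix}\psi_-(a)\\ \psi_+(b)\end{pmatrix}\;=\;
\begin{pmatrix}R_{a,b}&T_{a,b}^t\\ T_{a,b}&R'_{a,b}\end{pmatrix}
\begin{pmatrix}\psi_+(a)\\ \psi_-(b)\end{pmatrix}.
\end{equation}
It is analytic in $z$, contractive, and unitary for real $z$. The second identity in \eqref{eq-Wronski} shows that the off-diagonal blocks are indeed transposes of each other, and that $R^t=-R$ and $(R')^t=-R'$. The energy is written as an upper index when needed. For $a\leq x\leq b$ set
$$
N_{a,x,b}\;=\;(\one-R'_{a,x}R_{x,b})^{-1}\;,\qquad
\Delta_{a,x,b}\;=\;\det(\one-R'_{a,x}R_{x,b})\;.
$$
The inverse exists for all $\Im m(z)\geq 0$, by the proof of (i) below. Note that $|\Delta|\leq2^L$ and $\frac12\leq\|N\|\leq 2^{L-1}|\Delta|^{-1}$.

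\begin{lemma}
\label{lem-scatt}
There is $\kappa>0$ such that the following holds for $z$ in a given bounded subset of the closed upper half-plane.

\vspace{.1cm}

\noindent {\rm (i)} $\|T_{a,b}^{-1}\|\leq e^{\kappa(1+b-a)}$ and $\|R_{a,b}\|,\|R'_{a,b}\|\leq1-e^{-\kappa(1+b-a)}$. At $z=\imath$ one has $\|R^\imath_{a,b}\|\leq1-c$ for all $a\leq b$.

\vspace{.1cm}

\noindent {\rm (ii)} With $N=N_{a,x,b}$, one has $T_{a,b}=T_{x,b}NT_{a,x}$ and
$$
R_{a,b}=R_{a,x}+T_{a,x}^t\,(R_{x,b}N)\,T_{a,x}\;,\qquad
R'_{a,b}=R'_{x,b}+T_{x,b}\,(NR'_{a,x})\,T_{x,b}^t\;.
$$
The matrices in parentheses are antisymmetric.

\vspace{.1cm}

\noindent {\rm (iii)} Every solution satisfies
$$
|\psi(x)|\;\leq\;4\,\|N_{a,x,b}\|\,\bigl(\|T_{a,x}\|\,|\psi_+(a)|+\|T_{x,b}\|\,|\psi_-(b)|\bigr)\;.
$$

\noindent {\rm (iv)} $\bigl|\ln|\Delta_{a,x,b}|-\ln|\Delta_{a',x',b'}|\bigr|\leq\kappa\,(1+|a-a'|+|x-x'|+|b-b'|)$.
\end{lemma}

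\noindent {\bf Proof.} (i) If $\psi_-(b)=0$, then $|\psi_+(a)|\leq\|\Tt^z(a,b)\|\,|T_{a,b}\psi_+(a)|$. So \eqref{eq-Gronwall} bounds $T_{a,b}^{-1}$, and contractivity of \eqref{eq-S} then bounds $R$ and $R'$. For $z=\imath$ and $b-a\geq1$, the integral in \eqref{eq-flux} is at least $c|\psi(a)|^2$ by \eqref{eq-Gronwall}. This gives the last claim.

Solving \eqref{eq-S} for the samples $(a,x]$ and $(x,b]$ yields
$$
\psi_+(x)=N\bigl(T_{a,x}\psi_+(a)+R'_{a,x}T^t_{x,b}\psi_-(b)\bigr)\,,\quad
\psi_-(x)=R_{x,b}\psi_+(x)+T^t_{x,b}\psi_-(b)\,.
$$
This implies (iii) and the formulas in (ii). The antisymmetry follows from $N^t=(\one-R_{x,b}R'_{a,x})^{-1}$.

(iv) By (i) and (ii), the difference $\ln|\det T_{a,b}|-\ln|\det T_{a,x}|=\ln|\det(T_{x,b}N)|$ has modulus at most $C(1+b-x)$. The same holds when the left endpoint is moved. Now use $\Delta_{a,x,b}=\det T_{x,b}\,\det T_{a,x}/\det T_{a,b}$. \hfill $\Box$

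\vspace{.2cm}

We call a matrix function {\it rational of degree} $k$ if it is a matrix polynomial divided by a scalar polynomial, both of degree at most $k$. Let $I$ be a compact interval of length $|I|>0$.

\begin{lemma}
\label{lem-rational}
There is $K>0$ with the following property. Let $n\geq1$, $b-a\leq n$, let $J\subset I$ be an interval and $k\geq0$ an integer, and suppose that
$$
\eta\;=\;e^{Kn}\left(\frac{|J|}{4|I|}\right)^{k+1}\;\leq\;1\;.
$$
Then, on $J$, each of $R_{a,b}$, $R'_{a,b}$ and $T_{a,b}$ is within $\eta$ of a rational function of degree $Lk$ whose denominator has no zero in $J$. This function depends measurably on the sample $(a,b]$ and on nothing else in $\omega$.
\end{lemma}

\noindent {\bf Proof.} In terms of the blocks of $\Tt=\Tt^E(b,a)$,
$$
T^t=\Tt_{--}^{-1}\;,\qquad R=-\Tt_{--}^{-1}\Tt_{-+}\;,\qquad R'=\Tt_{+-}\Tt_{--}^{-1}\;.
$$
Replace $\Tt$ by its Taylor polynomial of degree $k$ at the midpoint of $J$. By \eqref{eq-Gronwall} and Cauchy's estimate on a disc of radius $2|I|$, the error is at most $e^{(C-K)n}\eta$. As $\|\Tt_{--}^{-1}\|\leq1$ and $\|\Tt\|\leq e^{Cn}$, for large $K$ the perturbed block is invertible and the three expressions change by at most $\eta$. Cramer's rule gives the degree. \hfill $\Box$

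\section{Green's function and spectral measures}
\label{sec-Green}

In this section the spectral measures are expressed through reflection matrices. Let $H_{a,b}$ be the operator on the whole line with the potentials outside $(a,b]$ removed. It agrees with $H$ on any given element of the core once $(a,b]$ is large enough. Hence $H_{-n,n}\to H$ in the strong resolvent sense. For $a\leq y\leq b$, the matrix
\begin{equation}
\label{eq-Pi}
\Pi_{a,y,b}\;=\;\begin{pmatrix}\one\\ R_{y,b}\end{pmatrix}N_{a,y,b}\,\bigl(\one\;\;-\!R'_{a,y}\bigr)
\end{equation}
projects onto the values at $y$ of the solutions with $\psi_-(b)=0$, along the values of those with $\psi_+(a)=0$. In particular, $\Pi_{a,x,b}=\Tt^z(x,y)\Pi_{a,y,b}\Tt^z(y,x)$. For $\Im m(z)>0$ these two conditions single out the solutions for $H_{a,b}$ which are square integrable at $+\infty$ and at $-\infty$. Thus the kernel of $(H_{a,b}-z)^{-1}$ on $[a,b]^2$ is
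\begin{equation}
\label{eq-Green}
G^z_{a,b}(x,y)\;=\;
\begin{cases}
\imath\,\Tt^z(x,y)\,\Pi_{a,y,b}\,\Sigma\;,&x>y\;,\\
\imath\,\Tt^z(x,y)\,(\Pi_{a,y,b}-\one)\,\Sigma\;,&x<y\;.
\end{cases}
\end{equation}
It extends continuously to real $z$, where it still solves the inhomogeneous equation on $[a,b]$ with vanishing incoming data. Lemma~\ref{lem-scatt}(iii), applied on $[y,b]$ or on $[a,y]$, gives
\begin{equation}
\label{eq-Greenbound}
\|G^z_{a,b}(x,y)\|\;\leq\;C\,\nu^z(x)\,\nu^z(y)\;,\qquad
\nu^z(x)\;=\;\sup_{a'\leq x\leq b'}\|N^z_{a',x,b'}\|\;.
\end{equation}

For real energy and $a\leq0\leq b$, write $\Pi=\Pi_{a,0,b}$ and define
\begin{equation}
\label{eq-M}
\Mm_{a,b}\;=\;\Pi\Sigma+\Sigma\Pi^*-\Sigma\;.
\end{equation}
Then $\Sigma\Mm_{a,b}\Sigma=\Pi^*\Sigma\Pi-(\one-\Pi)^*\Sigma(\one-\Pi)$. With $R=R_{0,b}$ and $R'=R'_{a,0}$, every vector has a unique representation $\xi=\binom{v}{Rv}+\binom{R'w}{w}$, and so
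\begin{equation}
\label{eq-Mform}
\xi^*\Sigma\Mm_{a,b}\Sigma\,\xi\;=\;v^*(\one-R^*R)v+w^*(\one-R'^*R')w\;\geq\;0\;.
\end{equation}
For compactly supported $\phi\in L^2(\RR,\CC^{2L})$ set $\widehat\phi(E)=\int dy\,\Tt^E(y,0)^*\phi(y)$.

\begin{proposi}
\label{prop-spec}
For every bounded Borel set $B$ there is a constant $C_B$ with $\|\chi_xP_B\|_2\leq C_B$ for all $x$ and $\omega$. The positive matrix measures $\frac1{2\pi}\Mm^E_{-n,n}dE$ are locally bounded uniformly in $n$, and each of their vague limit points $\mu$ satisfies
\begin{equation}
\label{eq-spec}
\langle\phi\,|\,P_B\,\phi\rangle\;=\;\int_B\widehat\phi(E)^*\mu(dE)\,\widehat\phi(E)\;.
\end{equation}
\end{proposi}

\noindent {\bf Proof.} At $z=\imath$ the projections \eqref{eq-Pi} are uniformly bounded by Lemma~\ref{lem-scatt}(i). On either side of $y$, the columns of $G^\imath_{-n,n}(\cdot,y)$ are square integrable solutions for $H_{-n,n}$. By \eqref{eq-Wronski} their $L^2$-norms are bounded by their values at $y\pm$. Hence $\|(H_{-n,n}-\imath)^{-1}\chi_x\|_2\leq C$ for $n>|x|$. Fatou's lemma gives the same bound for $H$, and the first claim follows.

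Stone's formula, \eqref{eq-Green} and $\Tt^E(0,y)\Sigma=\Sigma\Tt^E(y,0)^*$ give \eqref{eq-spec} for $H_{-n,n}$ and the measure $\frac1{2\pi}\Mm^E_{-n,n}dE$, provided $\phi$ is supported in $[-n,n]$. Summing over an orthonormal basis of the range of $\chi_0$ and using the Hilbert-Schmidt bound proves local boundedness. Strong resolvent convergence then gives \eqref{eq-spec} for $H$. \hfill $\Box$

\section{Coupling Hypothesis and large deviations}
\label{sec-LDT}

This section provides the probabilistic input, all of which concerns a fixed energy. We begin with the first claim of Theorem~\ref{theo-main}.

\begin{lemma}
\label{lem-critical}
If the Coupling Hypothesis holds at some $E_0$, then the set $\Ee$ of real energies at which it fails has no accumulation point.
\end{lemma}

\noindent {\bf Proof.} As $L\geq2$, the Lie algebra of $\GM$ is a sum of simple ideals $\mathfrak g_i$. By Jordan's theorem, finite subgroups of GL$(\mathfrak g_i)$ have abelian normal subgroups of bounded index. Hence there is $k\in\NN$ such that $k$-th powers commute in each of them. Zariski density of $\Gamma_E$ implies:

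\vspace{.1cm}

\noindent (a) $\Ad(\Gamma_E)$ and $\Ad(\GM)$ have the same linear span;

\noindent (b) for each $i$ there are $g,h\in\Gamma_E$ such that $\Ad(g)^k$ and $\Ad(h)^k$ do not commute on $\mathfrak g_i$.

\vspace{.1cm}

\noindent Conversely, assume (a) and (b). The Zariski closure of the semigroup $\Gamma_E$ is a group with finitely many components \cite{GM,BQ}. Its Lie algebra is an ideal by (a). If this ideal did not contain $\mathfrak g_i$, then $\Gamma_E$ would act on $\mathfrak g_i$ through a finite group, contradicting (b). So the closure is $\GM$.

At $E_0$, conditions (a) and (b) are witnessed by finitely many words in the cell data, through the non-vanishing of a minor and of some commutators. For fixed words these are real analytic functions of $E$, and $\Ee$ lies in the union of their zero sets. \hfill $\Box$

\vspace{.2cm}

A fixed energy $E$ is almost surely not an eigenvalue. Indeed, the sum $\sum_x\EE\,\Tr(\chi_xP_{\{E\}}\chi_x)$ is at most $2L$ and its terms are all equal. Thus
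\begin{equation}
\label{eq-nocritical}
P_\Ee\;=\;0\qquad\mbox{almost surely.}
\end{equation}
From now on $I\subset\RR\setminus\Ee$ is a compact interval of positive length. Events indexed by $n\in\NN$ are said to hold {\it with overwhelming probability} if they fail with probability at most $Ce^{-cn}$. The constants may depend on $I$ and on the parameters called $\epsilon,\epsilon',\delta,D$, but not on $E\in I$. In proving such statements one may assume that $n$ is large.

The next lemma is a uniform version of the classical large deviation bound (see \cite{BL,BQ}). We use the following theorem of Furstenberg \cite{Fur,FK}. If $g_j$ are i.i.d. real matrices in a compact set of invertible matrices, and their support has no non-trivial invariant subspace, then for each $w\neq0$ the sequence $\frac1n\ln|g_n\cdots g_1w|$ converges almost surely to the top Lyapunov exponent.

\begin{lemma}
\label{lem-LDT}
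Fix an irreducible polynomial representation $\Xi$ of $\GM$ on a real Euclidean space and set $\Xi^E_n=\Xi(\Tt^E(n,0))$. Its top Lyapunov exponent $\lambda(E)$ is continuous on $I$. For $\epsilon>0$ and uniformly in unit vectors $w$, both $\ln|\Xi^E_nw|$ and $\ln\|\Xi^E_n\|$ are within $\epsilon n$ of $n\lambda(E)$ with overwhelming probability.
\end{lemma}

\noindent {\bf Proof.} By Zariski density, $\Xi(\Gamma_E)$ is irreducible. Set $a_n(E,w)=\frac1n\EE\ln|\Xi^E_nw|$. Furstenberg's theorem gives $a_n(E,w)\to\lambda(E)$. Hence $a_1(E,\cdot)$ has integral $\lambda(E)$ for every measure on projective space which is stationary at $E$.

Now take sequences $E_k\to E$, $n_k\to\infty$ and unit vectors $w_k$. Then $a_{n_k}(E_k,w_k)$ is the integral of $a_1(E_k,\cdot)$ against the average, over $0\leq j<n_k$, of the laws of the directions of $\Xi_j^{E_k}w_k$. Every limit point of these averages is stationary at $E$, so that $a_{n_k}(E_k,w_k)\to\lambda(E)$. As the sequences were arbitrary, $\lambda$ is continuous and $a_n\to\lambda$ uniformly.

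Choose $n_0$ with $|a_{n_0}-\lambda|\leq\epsilon/2$. The increments of $j\mapsto\ln|\Xi^E_{jn_0}w|$ are bounded, and their conditional expectations are within $n_0\epsilon/2$ of $n_0\lambda(E)$. Azuma's inequality gives the claim for $w$. Applying it to an orthonormal basis gives the claim for the norm. \hfill $\Box$

\vspace{.2cm}

Let $L=2d$ or $L=2d+1$, and $\jmath=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Every antisymmetric $L\times L$ matrix has the normal form \cite{You}
\begin{equation}
\label{eq-Youla}
u^t\,\diag(r_1\jmath,\ldots,r_d\,\jmath,0)\,u\;,\qquad u\in{\rm U}(L)\;,\quad r_1\geq\ldots\geq r_d\geq0\;,
\end{equation}
where the last entry is absent for even $L$. For $1\leq p\leq d$ let $Z_p=\diag(\jmath,\ldots,\jmath,0,\ldots,0)$ with $p$ blocks $\jmath$. The antisymmetric partial isometries of rank $2d$ form the compact, connected, real analytic and semialgebraic manifold
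$$
\XM\;=\;\{u^tZ_du\;|\;u\in{\rm U}(L)\}\;.
$$
By a polynomial on $\XM$ we mean a real polynomial in the real and imaginary parts of the entries. Transmission through the unprotected channels is measured by
$$
\tau_{a,b}=\|T_{a,b}\|_2\;\;\mbox{ for even }L\;,\qquad
\tau_{a,b}=\|\Lambda^2T_{a,b}\|_2\;\;\mbox{ for odd }L\;.
$$
The last bound in the following proposition is a uniform variant of Guivarc'h's regularity theorem for stationary measures, and is derived along the lines of \cite{BQ}.

\begin{proposi}
\label{prop-fixed}
There is $\gamma>0$ with the following property. Let $\epsilon>0$, $D\in\NN$, $E\in I$, and let $F$ be a polynomial of degree at most $D$ with $\max_\XM|F|\geq1$. Then with overwhelming probability, uniformly in $F$, the partial isometry $Z$ in the polar decomposition of $R^E_{0,n}$ lies in $\XM$ and
$$
\tau^E_{0,n}\leq Ce^{-2\gamma n}\;,\qquad \|R^E_{0,n}-Z\|\leq Ce^{-2\gamma n}\;,\qquad |F(Z)|\geq e^{-\epsilon n}\;.
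$$
\end{proposi}

\noindent {\bf Proof.} Write $R=R^E_{0,n}$ in the form \eqref{eq-Youla} with $r_k=\tanh\ell_k$, and set $\Tt=\Tt^E(n,0)$. Unitarity of \eqref{eq-S} gives
$$
\left|\Tt\binom vw\right|^2\;=\;2\,\bigl|(\one-RR^*)^{-\frac12}(w-Rv)\bigr|^2+|v|^2-|w|^2\;.
$$
This quadratic form splits into blocks on the planes spanned by $\binom{u^*e_l}0$ and $\binom0{u^tZ_de_l}$, $l\leq 2d$. For odd $L$ it is the identity on the remaining plane. The block belonging to $\ell_k$ has diagonal entries $\cosh2\ell_k$ and off-diagonal entries $-\sinh2\ell_k$. So the singular values of $\Tt$ are $e^{\pm\ell_k}$ and, for odd $L$, the value $1$, each occurring twice. For $Z=u^tZ_pu$, the space
$$
\VM_Z\;=\;\left\{\left.\binom v{-Zv}\;\right|\;v\perp\ker Z\right\}
$$
is spanned by right singular vectors for the $2p$ largest of them.

Let $f_Z$ be a unit vector in the line $\Lambda^{2p}\VM_Z$, and set $\xi_Z=(f_Zf_Z^*)^{\otimes D}$. The group $\GM$ acts on the hermitian operators on $\Lambda^{2p}\CC^{2L}$ by $A\mapsto(\Lambda^{2p}g)A(\Lambda^{2p}g)^*$. Let $\Xi$ be the $D$-th tensor power of this real representation and $\WM$ the span of $\Xi(\GM)\xi_{Z_p}$. It contains $\xi_Z$, because $\VM_Z=\diag(u^*,u^t)\VM_{Z_p}$.

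The space $\WM$ is irreducible, by the argument used in \cite[Section~7]{SS}. Namely, as $\Xi(g)^*=\Xi(g^*)$, the orthogonal projection onto an invariant subspace of $\WM$ commutes with $\Xi(\GM)$. The positive matrix $\Aa=\exp\left(\begin{smallmatrix}0&-Z_p^*\\-Z_p&0\end{smallmatrix}\right)$ lies in $\GM$, and the top eigenvalue of $\Xi(\Aa)$ is simple with eigenvector $\xi_{Z_p}$. So the projection fixes or annihilates this cyclic vector, and is trivial. Hence Lemma~\ref{lem-LDT} applies on $\WM$. Moreover,
$$
\|\Xi(\Tt)|_\WM\|\;=\;\|\Xi(\Tt)\|\;=\;|\Xi(\Tt)\xi_Z|\;=\;e^{4D(\ell_1+\ldots+\ell_p)}\;.
$$
Taking $D=1$ and $p=d,d-1$ (only $p=1$ if $d=1$) shows that $\ell_d/n$ obeys the large deviation bound around a continuous function $\gamma_d(E)$. It is proved in \cite[Section~7]{SS}, using \cite{GR,GM}, that under Zariski density the Lyapunov exponents of $\Tt^E(n,0)$ are distinct apart from their double degeneracy. In particular $\gamma_d(E)>0$. Set $\gamma=\frac13\min_I\gamma_d$. Then $\ell_d\geq2\gamma n$ with overwhelming probability. This gives $Z=u^tZ_du\in\XM$ and the first two bounds, because the singular values of $T_{0,n}$ are $1/\cosh\ell_k$, each twice, and a single $1$ for odd $L$.

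For the third bound take $p=d$. The orthogonal projection onto $\VM_Z$ has lower left block $-Z/2$. It is the one-particle density matrix of $f_Z$ and hence linear in $f_Zf_Z^*$, as is the constant $1=\Tr(f_Zf_Z^*)$. Therefore $F(Z)=\langle w|\xi_Z\rangle$ on $\XM$ for some $w\in\WM$, and $|w|\geq1$. The second singular value of $\Xi(\Tt)$ is at most $e^{-\ell_d}$ times the first, so that
$$
\frac{|\Xi(\Tt)w|}{\|\Xi(\Tt)\|\,|w|}\;\leq\;|F(Z)|+e^{-\ell_d}\;.
$$
By Lemma~\ref{lem-LDT} the l.h.s. is at least $e^{-\epsilon n/2}$ with overwhelming probability. As one may assume $\epsilon<\gamma$, the claim follows. \hfill $\Box$

\section{Resonant energies and localization}
\label{sec-res}

We now collect the energies at which the sample $(-n,n]$ is atypical. The following lemma holds for both parities of $L$.

\begin{lemma}
\label{lem-res}
Let $0<\epsilon<\gamma$. There are random sets $\Rr_n\subset I$, depending measurably on the sample $(-n,n]$ only, such that:

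\vspace{.1cm}

\noindent {\rm (i)} $\Rr_n$ is a union of at most $Cn$ closed intervals.

\vspace{.1cm}

\noindent {\rm (ii)} $\PP(E\in\Rr_n)\leq Ce^{-cn}$ for all $E\in I$.

\vspace{.1cm}

\noindent {\rm (iii)} For $E\in I\setminus\Rr_n$ one has $\tau^E_{-n,0},\,\tau^E_{0,n}\leq e^{-\gamma n}$ and $|\Delta^E_{-n,0,n}|\geq e^{-\epsilon n}$.
\end{lemma}

\noindent {\bf Proof.} For small $n$ take $\Rr_n=I$. Otherwise, use Lemma~\ref{lem-rational} with $J=I$ and $k\leq Cn$ to approximate the scattering matrices of $(-n,0]$ and $(0,n]$ within $e^{-2\gamma n}$. The quantities $\widetilde\tau$ and $\widetilde\Delta$ formed with the approximants differ from $\tau$ and $\Delta$ by at most $Ce^{-2\gamma n}$. Let $\Rr_n$ be the set of $E\in I$ at which at least one of
$$
\widetilde\tau_{-n,0}\geq\tfrac12e^{-\gamma n}\;,\qquad
\widetilde\tau_{0,n}\geq\tfrac12e^{-\gamma n}\;,\qquad
|\widetilde\Delta_{-n,0,n}|\leq2e^{-\epsilon n}
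$$
holds. Then (iii) is clear. After squaring and clearing denominators these are polynomial inequalities of degree at most $Cn$, which gives (i).

For (ii), the first two inequalities are covered by Proposition~\ref{prop-fixed}. For the third, condition on $Q=R'_{-n,0}$ and set $F(Z)=|\det(\one-QZ)|^2$. The manifold $\XM$ is invariant under $Z\mapsto e^{\imath\varphi}Z$, and $\det(\one-e^{\imath\varphi}QZ)$ has mean $1$ over $\varphi$. Hence $\max_\XM F\geq1$. By Proposition~\ref{prop-fixed}, $|\Delta_{-n,0,n}|\geq e^{-\epsilon n/2}-Ce^{-2\gamma n}$ with overwhelming probability. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-main}(i).} Take $\epsilon=\gamma/2$ and $n=\lfloor|x-y|/2\rfloor$. Let $\Rr_n(x)$ and $\Rr_n(y)$ be the sets of Lemma~\ref{lem-res} for the samples centered at $x$ and $y$. They are independent. As in \cite{MS}, we note that if they meet, then an endpoint of one of them lies in the other. This has probability at most $Cne^{-cn}$.

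Suppose that they are disjoint and set $B=I\setminus\Rr_n(x)$. As $L$ is even, Lemma~\ref{lem-scatt}(iii) shows that all solutions at $E\in B$ satisfy
$$
|\psi(x)|^2\;\leq\;Ce^{-\gamma n}\bigl(|\psi(x-n)|^2+|\psi(x+n)|^2\bigr)\;.
$$
Hence, by \eqref{eq-Gronwall}, the matrices $A^E_x=\int_x^{x+1}ds\,\Tt^E(s,0)^*\Tt^E(s,0)$ obey $A^E_x\leq Ce^{-\gamma n}(A^E_{x-n}+A^E_{x+n})$ on $B$. Proposition~\ref{prop-spec} gives
$$
\|\chi_xP_B\|_2^2=\int_B\Tr\bigl(A^E_x\mu(dE)\bigr)
\leq Ce^{-\gamma n}\bigl(\|\chi_{x-n}P_I\|_2^2+\|\chi_{x+n}P_I\|_2^2\bigr)\leq Ce^{-\gamma n}.
$$
Since $I\setminus B$ misses $\Rr_n(y)$, the same bound holds for $\chi_yP_{I\setminus B}$. Now \eqref{eq-dynloc} follows from $\|\chi_xg(H)P_I\chi_y\|\leq\|\chi_xP_B\|+\|P_{I\setminus B}\chi_y\|$.

By \eqref{eq-dynloc}, almost surely $\sup_g\|\chi_xg(H)P_I\chi_y\|\leq C_{\omega,y}\,e^{-c|x|/2}$ for all $x,y$. With $g(E)=e^{-\imath tE}$, the RAGE theorem shows that the spectrum in $I$ is pure point. Next let $g$ be the indicator function of an eigenvalue $E\in I$. No eigenfunction vanishes on $[0,1]$, so the range of $P_{\{E\}}\chi_0$ is the whole eigenspace, and exponential decay follows. Countably many intervals $I$ cover $\RR\setminus\Ee$, and \eqref{eq-nocritical} completes the proof. \hfill $\Box$

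\section{Elimination of resonances}
\label{sec-elim}

For the rest of the paper $L=2d+1\geq3$. This section shows that the estimates then hold for all energies in $I$ simultaneously. We use standard facts on semialgebraic sets \cite[Chapter~2]{BCR}: the Tarski-Seidenberg theorem, the rules for dimensions of fibers and projections, and the \L ojasiewicz inequality. The latter states that, if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|\leq C|f|^\beta$ for some $\beta>0$.

Let $\DM$ be the compact convex set of antisymmetric $L\times L$ contractions. By \eqref{eq-Youla}, each $Q\in\DM$ can be written as $Q=\widehat Q\,|Q|$ with $\widehat Q\in\XM$. We take the lexicographically smallest such $\widehat Q$, so that the map $Q\mapsto\widehat Q$ is semialgebraic. For $U\in\XM$ set
$$
\BM_U\;=\;\{Z\in\XM\;|\;\det(\one-UZ)=0\}\;.
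$$
This set contains $U^*$ and is thus not empty.

\begin{lemma}
\label{lem-codim}
{\rm (i)} $\dim\BM_U\leq\dim\XM-3$.

\vspace{.1cm}

\noindent {\rm (ii)} There are $C,\beta>0$ such that ${\rm dist}(Z,\BM_{\widehat Q})\leq C\,|\det(\one-QZ)|^\beta$ for all $Q\in\DM$ and $Z\in\XM$.
\end{lemma}

\noindent {\bf Proof.} (i) The stabilizer of $Z_d$ in U$(2d+1)$ is the product of U$(1)$ and the compact symplectic group of dimension $d(2d+1)$. Hence $\dim\XM=2d^2+3d$.

Let $UZv=v$ with $|v|=1$, and set $w=Zv$. As $U$ and $Z$ are partial isometries, $v\in{\rm Ran}(U)$, $|w|=1$, $w=U^*v$ and $Z^*w=v$. Antisymmetry of $Z$ gives $Z\overline w=-\overline v$ and $w^tv=0$. Therefore
$$
Z\;=\;w\,v^*-\overline v\,w^t+Z'\;,
$$
where $Z'$ is an antisymmetric partial isometry of rank $2d-2$ which vanishes on the orthonormal vectors $v$ and $\overline w$. The first two terms depend only on the line $\CC v\subset{\rm Ran}(U)$, which has $4d-2$ real parameters. For a given line, $Z'$ lies in a copy of the manifold $\XM$ for $L-2$ channels. Thus
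$$
\dim\BM_U\;\leq\;(4d-2)+2(d-1)^2+3(d-1)\;=\;2d^2+3d-3\;.
$$

(ii) The \L ojasiewicz inequality gives ${\rm dist}(Z,\BM_U)\leq C|\det(\one-UZ)|^{\beta'}$ for $U=Z_d$. The same constants work for every $U=u^tZ_du$, because $\det(\one-UZ)=\det(\one-Z_d\,uZu^t)$ and $Z\mapsto uZu^t$ is an isometry of $\XM$. It remains to compare $Q$ with $\widehat Q$. Let $\eta\leq|\det(\one-QZ)|^{1/L}$ be the smallest singular value of $\one-QZ$. We may assume $\eta\leq1$. Choose a unit vector $v$ with $|v-QZv|=\eta$ and set $w=Zv$. Then $|w|\leq 1$ and $|Qw|\geq1-\eta$, so that
$$
|(\widehat Q-Q)w|^2\;\leq\;w^*(\one-|Q|)^2w\;\leq\;|w|^2-|Qw|^2\;\leq\;2\eta\;.
$$
Hence $|v-\widehat QZv|\leq3\sqrt\eta$ and $|\det(\one-\widehat QZ)|\leq C\sqrt\eta$. This proves (ii) with $\beta=\beta'/(2L)$. \hfill $\Box$

\vspace{.2cm}

Since the codimension exceeds $1$, the matrix $Q$ can be allowed to run along a curve.

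\begin{proposi}
\label{prop-curve}
For each $k$ there are $D$ and $C$ with the following property. For every rational $L\times L$ matrix function $\widetilde Q$ of degree $k$ there is a polynomial $F$ of degree at most $D$ with $\max_\XM|F|=1$ such that
$$
|F(Z)|\;\leq\;C\,\bigl(|\det(\one-QZ)|+\|Q-\widetilde Q(E)\|\bigr)^\beta
$$
for all $Z\in\XM$, all $Q\in\DM$ and all real $E$ at which the denominator of $\widetilde Q$ does not vanish.
\end{proposi}

\noindent {\bf Proof.} Let $Q_E$ be the point of $\DM$ closest to $\widetilde Q(E)$ in Hilbert-Schmidt norm, and set $\BM=\bigcup_E\BM_{\widehat Q_E}$. This set is semialgebraic, and $\dim\BM\leq\dim\XM-2$ by Lemma~\ref{lem-codim}(i). So it has no interior point in $\XM$.

Let ${\bf c}$ be the vector of coefficients of $\widetilde Q$. By the Tarski-Seidenberg theorem, the condition $Z\in\BM$ is semialgebraic jointly in $({\bf c},Z)$. It is therefore decided by the signs of finitely many polynomials $F_i({\bf c},Z)$ which depend only on $k$ and $L$. Given ${\bf c}$, let $F$ be the product of those $F_i({\bf c},\cdot)$ which do not vanish identically on $\XM$. Its degree is bounded independently of ${\bf c}$. As $\XM$ is a connected analytic manifold, $F$ does not vanish identically on $\XM$, and we normalize it. Near a point of $\XM$ where $F\neq0$, all the signs are constant on $\XM$. Such a point cannot lie in $\BM$, since it would be an interior point. So $F$ vanishes on $\BM$.

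The polynomial functions of degree at most $D$ on $\XM$ form a finite-dimensional space. Hence the normalized ones have a common Lipschitz constant, and
$$
|F(Z)|\;\leq\;C\,{\rm dist}(Z,\BM_{\widehat Q_E})\;\leq\;C\,|\det(\one-Q_EZ)|^\beta\;.
$$
Finally $\|Q_E-Q\|_2\leq\|\widetilde Q(E)-Q\|_2$ by convexity of $\DM$. \hfill $\Box$

\vspace{.2cm}

The next result says that a short independent sample is typical at {\it all} resonant energies of its neighbor, and that no wave is trapped between the two.

\begin{proposi}
\label{prop-key}
Let $0<\epsilon<\gamma$ and let $\Rr_n$ be given by {\rm Lemma~\ref{lem-res}}. There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$ and each $\epsilon'>0$, the following holds with overwhelming probability. For all integers $m\in[\delta n,2\delta n]$ and all $E\in\Rr_n$,
$$
\tau^E_{n,n+m}\;\leq\;e^{-\gamma m}\;,\qquad |\Delta^E_{-n,n,n+m}|\;\geq\;e^{-\epsilon'n}\;.
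$$
\end{proposi}

\noindent {\bf Proof.} By Lemma~\ref{lem-res}(ii), Fubini's theorem and Markov's inequality, there is $\sigma>0$ such that $\Rr_n$ has Lebesgue measure at most $e^{-\sigma n}$ with overwhelming probability. Condition on a sample $(-n,n]$ with this property. There are at most $Cn^2$ pairs of an integer $m$ and a component $J$ of $\Rr_n$. So it suffices to treat one pair, with bounds that are uniform in the pair and in the conditioning.

With $K$ from Lemma~\ref{lem-rational}, define $\delta_0$ by $2(K+2\gamma)\delta_0=\sigma$. Then $e^{Km}|J|\leq e^{-2\gamma m}$. We may assume $\epsilon'\leq2\gamma\delta$. Apply Lemma~\ref{lem-rational} to the sample $(-n,n]$ with $k=\lceil2K/\sigma\rceil$. This gives a rational function $\widetilde Q$, of degree independent of $n$, with
$$
\|R'^{\,E}_{-n,n}-\widetilde Q(E)\|\;\leq\;Ce^{-2\gamma m}\;,\qquad E\in J\;.
$$
Let $F$ be the polynomial attached to $\widetilde Q$ by Proposition~\ref{prop-curve}, and let $E_0$ be the midpoint of $J$. Both are fixed by the conditioning. By Lemma~\ref{lem-rational} with $k=0$, the scattering matrix of $(n,n+m]$ varies by at most $Ce^{-2\gamma m}$ on $J$. Now apply Proposition~\ref{prop-fixed} to this independent sample at the energy $E_0$. With overwhelming probability there is $Z\in\XM$ such that $|F(Z)|\geq e^{-\beta\epsilon'n/2}$ and, for all $E\in J$,
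$$
\tau^E_{n,n+m}\;\leq\;Ce^{-2\gamma m}\;,\qquad\|R^E_{n,n+m}-Z\|\;\leq\;Ce^{-2\gamma m}\;.
$$
This contains the first claim. Proposition~\ref{prop-curve} with $Q=R'^{\,E}_{-n,n}$ gives
$$
e^{-\beta\epsilon'n/2}\;\leq\;C\,\bigl(|\Delta^E_{-n,n,n+m}|+e^{-\epsilon'n}\bigr)^\beta\;,\qquad E\in J\;,
$$
which implies the second claim for large $n$. \hfill $\Box$

\vspace{.2cm}

We use this proposition twice. The first application shows that the Landauer conductance of a long sample is close to $1$ at every energy in $I$.

\begin{theo}
\label{theo-cond}
There is $c_0>0$ such that, with overwhelming probability, $\tau^E_{0,n}\leq e^{-c_0n}$ for all $E\in I$. On this event
$$
1\;\leq\;\Tr\bigl((T^E_{0,n})^*T^E_{0,n}\bigr)\;\leq\;1+e^{-2c_0n}\qquad\mbox{for all }E\in I\;.
$$
\end{theo}

\noindent {\bf Proof.} By Lemma~\ref{lem-scatt}(ii), $\tau_{a,b}\leq\tau_{x,b}\|N_{a,x,b}\|^2\tau_{a,x}$. Consider the event of Proposition~\ref{prop-key} with $\epsilon=\gamma/2$, $\delta=\min\{\delta_0,\gamma/(8\kappa)\}$ and $\epsilon'=\gamma\delta/4$. For $E\in\Rr_n$,
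$$
\tau^E_{-n,n+m}\;\leq\;Ce^{-\gamma m+2\epsilon'n}\;\leq\;Ce^{-\gamma\delta n/2}\;.
$$
For $E\in I\setminus\Rr_n$, Lemma~\ref{lem-res}(iii) gives $\tau^E_{-n,n}\leq Ce^{-\gamma n}$. As $\|N_{-n,n,n+m}\|\leq e^{\kappa(1+m)}$, it follows that
$$
\tau^E_{-n,n+m}\;\leq\;Ce^{2\kappa m-\gamma n}\;\leq\;Ce^{-\gamma n/2}\;.
$$
Every large integer has the form $2n+m$ with $m\in[\delta n,2\delta n]$, so the first claim follows by translation invariance. The second one follows because the largest singular value of $T_{0,n}$ is $1$. \hfill $\Box$

\begin{coro}
\label{coro-conv}
There is $c_1\in(0,\gamma)$ such that, with overwhelming probability, for all $E\in I$ and all integers $a\leq-n$ and $b\geq n$,
$$
\|R^E_{0,b}-R^E_{0,n}\|\;\leq\;e^{-c_1n}\;,\qquad\|R'^{\,E}_{a,0}-R'^{\,E}_{-n,0}\|\;\leq\;e^{-c_1n}\;.
$$
\end{coro}

\noindent {\bf Proof.} On antisymmetric matrices the map $A\mapsto TAT^t$ is $\Lambda^2T$. Hence Lemma~\ref{lem-scatt}(i) and (ii) give $\|R_{0,b+1}-R_{0,b}\|\leq C\tau_{0,b}$ and $\|R'_{a-1,0}-R'_{a,0}\|\leq C\tau_{a,0}$. Now sum the bounds and the exceptional probabilities of Theorem~\ref{theo-cond}. \hfill $\Box$

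\vspace{.2cm}

The second application excludes states trapped near a given point. For $x\in\ZZ$ let $Y_x$ be the supremum of $|\Delta^z_{a,x,b}|^{-1}$ over all integers $a\leq x\leq b$ and all $z\in I+\imath[0,1]$. These random variables are identically distributed.

\begin{theo}
\label{theo-Y}
There is $\alpha>0$ such that $\EE(Y_0^{2\alpha})<\infty$.
\end{theo}

\noindent {\bf Proof.} We first treat real energies. Take $\epsilon=c_1/2$, $\delta=\min\{\delta_0,\frac12\}$, $\epsilon'=c_1\delta/2$ and $m=\lceil\delta n\rceil$. Consider the event on which Proposition~\ref{prop-key} holds, and on which Corollary~\ref{coro-conv} holds at the point $0$ with length $n$ and at the point $n$ with lengths $m$ and $2n$. It has overwhelming probability. Suppose that on this event
\begin{equation}
\label{eq-small}
|\Delta^E_{a,0,b}|\;\leq\;e^{-(3\kappa+c_1)n}
\end{equation}
for some $E\in I$ and integers $a\leq0\leq b$. Since $\Delta_{0,0,b}=\Delta_{a,0,0}=1$, Lemma~\ref{lem-scatt}(iv) forces $a\leq-2n$ and $b\geq2n$. The same lemma gives $|\Delta^E_{a,n,b}|\leq e^{-c_1n}$. Shortening the samples by means of Corollary~\ref{coro-conv}, we obtain
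$$
|\Delta^E_{-n,0,n}|\;\leq\;Ce^{-c_1n}\;,\qquad|\Delta^E_{-n,n,n+m}|\;\leq\;Ce^{-c_1m}\;.
$$
For large $n$ the first inequality implies $E\in\Rr_n$, and then the second one contradicts Proposition~\ref{prop-key}. So the probability that \eqref{eq-small} occurs for some $E,a,b$ is at most $Ce^{-cn}$. Hence the supremum over real energies has a finite moment of some positive order.

Now let $I'\subset\RR\setminus\Ee$ be a compact interval containing $I$ in its interior. The function $u(z)=\ln(2^L/|\Delta^z_{a,0,b}|)$ is non-negative and harmonic in the upper half-plane, and continuous up to $\RR$. On $\RR\setminus I'$, the Poisson kernel at $z\in I+\imath(0,1]$ is bounded by a constant times the one at $\imath$. Thus the Herglotz representation gives $u(z)\leq\max_{I'}u+Cu(\imath)$. By Lemma~\ref{lem-scatt}(i), $u(\imath)\leq C$ for all $a$, $b$ and $\omega$. The first part of the proof, applied to $I'$, now gives the claim. \hfill $\Box$

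\section{Limiting absorption and purity of the spectrum}
\label{sec-pure}

In this section the above bounds are turned into spectral information. By Lemma~\ref{lem-scatt}(iv), the function $\nu^z$ in \eqref{eq-Greenbound} satisfies
\begin{equation}
\label{eq-nu}
\nu^z(x)\;\leq\;C\,Y_{\lfloor x\rfloor}\;,\qquad x\in\RR\;,\quad z\in I+\imath[0,1]\;.
\end{equation}

\begin{proposi}
\label{prop-smooth}
Almost surely, as the integers $a$ and $b$ tend to $-\infty$ and $\infty$, the matrices $\Mm^E_{a,b}$ converge in $C^\infty(\RR\setminus\Ee)$ to a limit $\Mm^E$. There are solutions $\psi_1^E$ and $\psi_2^E$, smooth in $E\in\RR\setminus\Ee$, such that $\Psi=(\psi_1^E(0),\psi_2^E(0))$ satisfies
$$
\Mm^E\;=\;\Psi\Psi^*\;,\qquad\Psi^*\Sigma\Psi\;=\;\diag(1,-1)\;.
$$
They are unique up to phases, and $|\psi_1^E(x)|=|\psi_2^E(x)|\geq1$ for all $x$.
\end{proposi}

\noindent {\bf Proof.} It is enough to prove convergence on one interval $I$. By Theorem~\ref{theo-Y} and the Borel-Cantelli lemma, almost surely $Y_x\leq C_\omega(1+|x|)^{1/\alpha}$. Likewise the events of Theorem~\ref{theo-cond}, for the samples $(0,n]$ and $(-n,0]$, and of Corollary~\ref{coro-conv} hold for all large $n$.

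Let $[a,b]\subset[-n,n]$ and let $\psi^E$ be the solution with fixed incoming data of norm one. Differentiating the equation in $E$ gives
$$
\partial_E^k\psi^E(x)\;=\;k\int_a^bdy\;G^E_{a,b}(x,y)\,\partial_E^{k-1}\psi^E(y)\;,\qquad k\geq1\;.
$$
By Lemma~\ref{lem-scatt}(iii), \eqref{eq-Greenbound}, \eqref{eq-nu} and induction, each of these derivatives is bounded by a polynomial in $n$. Hence so are the $C^k(I)$-norms of $R_{0,n}$ and $R'_{-n,0}$. On the other hand, their successive differences are exponentially small in $C^0(I)$. The interpolation inequality $\|f\|_{C^k}^2\leq C_k\|f\|_{C^0}\|f\|_{C^{2k}}$ shows that both sequences converge in every $C^k(I)$. Call the limits $R$ and $R'$. As $|\Delta_{a,0,b}|\geq Y_0^{-1}$, also $\Pi_{a,0,b}$ and $\Mm_{a,b}$ converge in $C^\infty(I)$, and \eqref{eq-Pi}, \eqref{eq-M} and \eqref{eq-Mform} hold for the limits $\Pi$ and $\Mm$.

By Theorem~\ref{theo-cond} and unitarity of \eqref{eq-S}, both $\one-R^*R$ and $\one-R'^*R'$ have rank one. So $\Mm\geq 0$ has rank $2$ by \eqref{eq-Mform}. The matrix $R-R'^*$ is antisymmetric of odd size, so it annihilates some $v\neq0$. The vector $\xi=\binom v{Rv}$ satisfies $\Pi\xi=\xi$. Moreover $\Sigma\xi$ is orthogonal to the range of $\binom{R'}\one$, that is, $(\one-\Pi)^*\Sigma\xi=0$. Since $\Mm\Sigma=\Pi-\Sigma(\one-\Pi)^*\Sigma$, we get $\Mm\Sigma\xi=\xi$. By \eqref{eq-spec} and time reversal invariance, $\Theta$ commutes with $\Mm$. Hence $\Theta\xi$ is an eigenvector of $\Mm\Sigma$ with eigenvalue $-1$.

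Now write $\Mm=\Psi\Psi^*$ with a $2L\times2$ matrix $\Psi$. The hermitian matrix $\Psi^*\Sigma\Psi$ has the same non-zero eigenvalues as $\Mm\Sigma$. After multiplying $\Psi$ by a unitary it thus equals $\diag(1,-1)$. The columns of $\Psi$ are then eigenvectors of $\Mm\Sigma$ for the simple eigenvalues $\pm1$, normalized by $\psi^*\Sigma\psi=\pm1$. So they are unique up to phases, can be chosen smoothly, and are exchanged by $\Theta$ up to phases. The transfer matrices commute with $\Theta$ and preserve $\Sigma$, which gives the last claim. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-main}(ii).} For compactly supported $\phi$ set
$$
(\Ff\phi)_j(E)\;=\;\frac1{\sqrt{2\pi}}\int dx\;\psi_j^E(x)^*\phi(x)\;,\qquad j=1,2\;.
$$
Propositions~\ref{prop-spec} and \ref{prop-smooth} and \eqref{eq-nocritical} show that almost surely, for all such $\phi$ and all Borel sets $B$,
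$$
\langle\phi\,|\,P_B\,\phi\rangle\;=\;\int_BdE\;|\Ff\phi(E)|^2\;.
$$
These vectors are dense, so the spectrum is purely absolutely continuous. The densities $|\Ff\phi|^2$ are smooth on $\RR\setminus\Ee$. Furthermore $\Ff$ extends to an isometry into $L^2(\RR,\CC^2)$ which intertwines $H$ with multiplication by $E$. Let $f$ be orthogonal to its range. Testing against $\Ff P_B\phi$, with $\phi$ in a countable set which is dense in each $L^2([-n,n],\CC^{2L})$, gives $f_1(E)\psi_1^E+f_2(E)\psi_2^E=0$ for almost every $E$. Hence $f=0$. So $\Ff$ is unitary and the multiplicity is $2$ on all of $\RR$.

Finally, \eqref{eq-Greenbound}, \eqref{eq-nu} and strong resolvent convergence give
$$
\|\chi_x(H-z)^{-1}\chi_y\|\;\leq\;C\,Y_x\,Y_y\;,\qquad z\in I+\imath(0,1]\;.
$$
Thus \eqref{eq-LAP} follows from Theorem~\ref{theo-Y} and the Cauchy-Schwarz inequality. \hfill $\Box$

\section{Ballistic transport}
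\label{sec-ballistic}

We compute the asymptotic velocity from the time at which a wave packet passes a distant point. Set $h(E,\omega)=\int_0^1dx\,|\psi_1^E(x)|^2\geq1$. The representation $\Ff$ gives
$$
\Tr(\chi_0P_B\chi_0)\;=\;\frac1\pi\int_BdE\;h(E,\omega)\;,
$$
and for bounded $B$ this is bounded uniformly in $\omega$ by Proposition~\ref{prop-spec}. Hence the density of states has the locally integrable density $\rho=\frac1\pi\EE(h)\geq\frac1\pi$. On $I$ one has $h\leq C\|\Mm\|\leq CY_0$, so that
\begin{equation}
\label{eq-Lp}
\int_I(\pi\rho)^{1+\alpha}\;\leq\;\EE\int_Ih^{1+\alpha}\;\leq\;C\,\EE(Y_0^\alpha)\;<\;\infty\;.
\end{equation}

Write $\psi^E=\psi_1^E$. As $\psi^*\Sigma\psi=1$, the phase can be chosen such that $\psi^E(0)^*\Sigma\,\partial_E\psi^E(0)=0$. This fixes it up to a factor which is locally constant on $\RR\setminus\Ee$. For $x\in\NN$ define
$$
\theta_x(E)\;=\;\int_0^EdE'\int_0^xdy\;|\psi^{E'}(y)|^2\;,\qquad
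w_x(E)\;=\;e^{-\imath\theta_x(E)}\,\psi^E(x)\;.
$$

\begin{lemma}
\label{lem-phase}
Almost surely the following holds.

\vspace{.1cm}

\noindent {\rm (i)} $\frac1x\,\theta_x'\to\pi\rho$ in $L^1_{\rm loc}(\RR)$ as $x\to\infty$.

\vspace{.1cm}

\noindent {\rm (ii)} For each $f\in C^\infty_c(\RR\setminus\Ee)$ there is a set $\NN_f\subset\NN$ of positive asymptotic density such that $\{fw_x\,|\,x\in\NN_f\}$ is precompact in $L^2(\RR,\CC^{2L})$.
\end{lemma}

\noindent {\bf Proof.} Let $S^x\omega$ be the configuration with the origin moved to $x$. The matrices $\Pi$ and $\Mm\Sigma$ for $S^x\omega$ are obtained from those for $\omega$ by conjugation with $\Tt^E(x,0)$. Hence $w_x(E)$ equals $\psi^E(0,S^x\omega)$ up to a phase. Differentiating \eqref{eq-Wronski} in $z$ gives $\psi^E(x)^*\Sigma\,\partial_E\psi^E(x)=\imath\,\theta'_x(E)$, that is, $w_x^*\Sigma\,\partial_Ew_x=0$. So this phase is locally constant.

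It follows that $\theta'_x(E)=\sum_{j=0}^{x-1}h(E,S^j\omega)$. By the theorems of Birkhoff and Fubini, almost surely $\frac1x\theta'_x\to\pi\rho$ almost everywhere, and the integrals over each $[-k,k]$ converge to that of $\pi\rho$. Scheff\'e's lemma gives (i).

For (ii), exhaust $\RR\setminus\Ee$ by an increasing sequence of finite unions of compact intervals. On each of them the $C^1$-norm of $E\mapsto\psi^E(0,\omega)$ is a finite random variable. By Birkhoff's theorem, the $C^1$-norm of $w_x$ is therefore bounded along a set of $x$ of positive density. The Arzel\`a-Ascoli theorem concludes the proof. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-main}(iii).} In view of \eqref{eq-Lp}, only \eqref{eq-velocity} remains. Define
$$
V\;=\;\Ff^*\,\frac1{\pi\rho}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Ff\;,
$$
and let $\Hh_1$ and $\Hh_2$ be the subspaces corresponding to the two components of $\Ff$. Take $f\in C_c^\infty(\RR\setminus\Ee)$ of unit $L^2$-norm and $\phi=\Ff^*\binom f0$. For $x\in\NN$, the function $\phi_t=e^{-\imath tH}\phi$ has the value
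$$
\phi_t(x)\;=\;\frac1{\sqrt{2\pi}}\int dE\;e^{-\imath tE}\,e^{\imath\theta_x(E)}f(E)\,w_x(E)\;.
$$
Let $p(x,t)=\int_x^\infty|\phi_t|^2$. The continuity equation reads $\partial_tp(x,t)=\phi_t(x)^*\Sigma\phi_t(x)$. By Plancherel's theorem and $w_x^*\Sigma w_x=1$, the integral of the r.h.s. over all times is $1$. Since $0\leq p\leq1$, this forces $p(x,-\infty)=0$. Using Plancherel's theorem again,
\begin{equation}
\label{eq-p}
p(x,t)=\bigl\langle fw_x\,\big|\,\Sigma\,\one_{(-\infty,0]}(A_{x,t})\,fw_x\bigr\rangle\;,\qquad
A_{x,t}=e^{-\imath\theta_x}\,\frac{-\imath\partial_E-t}{x}\,e^{\imath\theta_x}\;.
\end{equation}

Fix $v>0$ such that $\{\pi\rho=1/v\}$ is a null set. This excludes only countably many values. Let $t\to\infty$ and $x\in\NN_f$ with $x/t\to v$. The unitary group generated by $A_{x,t}$ acts by
$$
(e^{\imath sA_{x,t}}\varphi)(E)\;=\;
\exp\left(-\frac{\imath st}x+\imath\int_0^sds'\;\frac{\theta'_x(E+s'/x)}x\right)\varphi(E+s/x)\;.
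$$
By Lemma~\ref{lem-phase}(i) the integral converges to $s\pi\rho(E)$ in $L^1_{\rm loc}$. Hence the groups converge strongly to the one generated by multiplication with $\pi\rho-1/v$. This operator has trivial kernel, so the spectral projections on $(-\infty,0]$ converge strongly as well. Strong convergence is uniform on precompact sets. Thus Lemma~\ref{lem-phase}(ii), \eqref{eq-p} and $w_x^*\Sigma w_x=1$ give
$$
p(x,t)\;\longrightarrow\;\int_{\{\pi\rho\leq1/v\}}dE\;|f(E)|^2\;=\;\langle\phi\,|\,\one_{[v,\infty)}(V)\,\phi\rangle\;.
$$
As $\NN_f$ has positive density, the ratio of its consecutive elements tends to $1$. So one can enclose $vt$ between two elements $x$ of $\NN_f$ with $x/t\to v$. Since $p$ is monotone in $x$, also $p(vt,t)$ has the above limit. This limit tends to $1$ as $v\downarrow0$, because $\rho<\infty$ almost everywhere. Hence the law of $X/t$ in the state $\phi_t$ converges weakly to the law of $V$ in the state $\phi$.

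Set $g_t=e^{\imath tH}g(X/t)e^{-\imath tH}$. By density and polarization, $\langle\phi'|g_t\phi\rangle\to\langle\phi'|g(V)\phi\rangle$ for all $\phi,\phi'\in\Hh_1$. Applied to $|g|^2$, this also gives $\|g_t\phi\|\to\|g(V)\phi\|$. Choosing $\phi'=g(V)\phi$ shows that $g_t\phi\to g(V)\phi$ in norm.

On $\Hh_2$ the current is $-1$. The same proof applies with $x\to-\infty$, with $p(x,t)=\int_{-\infty}^x|\phi_t|^2$ and $\theta'_x=\int_x^0|\psi_2^E|^2$, and with $|x|$ and $-\Sigma$ in place of the factors $x$ and $\Sigma$. This proves \eqref{eq-velocity}. \hfill $\Box$

\end{document}
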